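\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{leftmargin=1.1cm,topsep=2pt,itemsep=0pt}
\setlist[enumerate]{label=\rm{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\lmax}{\ell_{\max}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
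\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\begin{center}
{\LARGE \textbf{The uniform spread of conjugacy classes\\[4pt] in simple vigorous groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.85\textwidth}
\small
We compute the uniform spread of every conjugacy class of every finitely generated simple vigorous group $G$, a family that contains Thompson's group $V$ and the Brin--Thompson groups. For $\sigma\in G$ and $k\geq 1$, any $k$ nontrivial elements of $G$ have a common generating partner conjugate to $\sigma$ if and only if every orbit of $\sigma$ on Cantor space has length at least $k$ and some orbit has length at least $k+2$. In particular, one class supplies partners for all finite sets exactly when its elements have no finite orbit. This settles the questions on uniform spread raised by Bleak, Donoven, Harper and Hyde (2026), and shows that the finitely presented simple group $2V$ has strong infinite uniform spread. When $\sigma$ has infinite order, we also determine exactly which finite sets have a partner conjugate to $\sigma$. As a further consequence, the classes of elements of order at least three have representatives any two of which generate $G$.
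\end{minipage}
\end{center}

\section{Introduction}
\label{s:intro}

A group $G$ of homeomorphisms of Cantor space $\C$ is \emph{vigorous} if, whenever $A\subseteq\C$ is clopen and $B,C$ are nonempty clopen proper subsets of $A$, some element of $G$ supported in $A$ maps $B$ into $C$. The notion is due to Bleak, Elliott and Hyde \cite{BEH}, who showed that finitely generated simple vigorous groups are $2$-generated. Examples include Thompson's group $V$, the Brin--Thompson groups $nV$ and the finitely generated twisted Brin--Thompson groups. Bleak, Donoven, Harper and Hyde \cite{BDHH} went on to prove that these groups satisfy analogues of several generation theorems for finite simple groups.

One of the strongest themes in the finite theory is uniform spread. For an element $\sigma$ of a group $G$, let $u(G,\sigma)$ be the supremum of the integers $k\geq 0$ such that for any nontrivial $\alpha_1,\dots,\alpha_k\in G$ there exists $\beta\in\sigma^G$ with
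\[
\<\alpha_1,\beta\>=\dots=\<\alpha_k,\beta\>=G.
\]
We call this the \emph{uniform spread of the class} $\sigma^G$. The \emph{uniform spread} $u(G)$ is the supremum of $u(G,\sigma)$ over $\sigma\in G$. Following \cite{BDHH}, the group has \emph{strong infinite uniform spread} if $u(G,\sigma)=\infty$ for a single element $\sigma$. Every nonabelian finite simple group has $u(G)\geq 1$ by Guralnick and Kantor \cite{GK}, and $u(G)\geq 2$ by Breuer, Guralnick and Kantor \cite{BGK}.

For infinite simple groups, $2$-generation does not even imply $u(G)\geq 1$ \cite{BarbieriZozaya}. Donoven and Harper \cite{DH} proved that every nontrivial element of $V$ lies in a generating pair, and Bleak, Harper and Skipper \cite{BHS} did the same for Thompson's group $T$. By \cite[Theorem~11]{BDHH}, every finitely generated simple vigorous group contains an element $\sigma$ of order $30$ with $u(G,\sigma)\geq 1$. That paper asks whether $u(G)=\infty$, and whether an element with no finite orbit forces strong infinite uniform spread \cite[Questions~13 and~4.9]{BDHH}.

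In this paper, we find $u(G,\sigma)$ for every $\sigma$. It depends only on two numbers. Write $\lmin(\sigma)$ and $\lmax(\sigma)$ for the infimum and the supremum of the lengths of the orbits of $\<\sigma\>$ on $\C$, where an infinite orbit has length $\infty$.

\begin{thm}
\label{thm:formula}
Let $G\leq\Homeo(\C)$ be a finitely generated simple vigorous group and let $\sigma\in G$ be nontrivial. Then
\[
u(G,\sigma)=\min\{\lmin(\sigma),\ \lmax(\sigma)-2\}.
\]
\end{thm}

In particular, $u(G,\sigma)\geq 1$ for every element $\sigma$ of order at least three. This contains both the result on elements of order $30$ and the theorem that $G$ is $(m,n)$-generated for all $m\geq 2$ and $n\geq 3$ \cite[Theorem~1]{BDHH}. The formula also answers the two questions above.

\begin{cor}
\label{cor:questions}
Let $G\leq\Homeo(\C)$ be a finitely generated simple vigorous group.
\begin{enumerate}
\item Every positive integer is the uniform spread of some class of $G$, so $u(G)=\infty$.
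\item We have $u(G,\sigma)=\infty$ if and only if $\sigma$ has no finite orbit. Hence $G$ has strong infinite uniform spread if and only if it contains an element with no finite orbit.
\end{enumerate}
\end{cor}

\begin{ex}
\label{ex:v}
For each $m\geq 2$, the group $V$ contains an element all of whose orbits have length $m$, namely a cyclic permutation of the cones in a partition of $\C$ into $m$ cones. Hence, for $k\geq1$, the least order of an element $\sigma\in V$ with $u(V,\sigma)\geq k$ is $k+2$. The involutions $(00\ 01)$ and $(10\ 11)$ were shown in \cite[Proposition~4.2]{BDHH} to have a common partner of order $7$. They have one of order $4$, and by Proposition~\ref{prop:upper} they have none of smaller order.
\end{ex}

Every element of $V$ has a finite orbit (see the proof of \cite[Corollary~4.7]{BDHH}), but this fails in $2V$. We obtain the following.

\begin{cor}
\label{cor:embedding}
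For $n\geq 2$, the Brin--Thompson group $nV$ has strong infinite uniform spread. Every finitely generated group quasi-isometrically embeds in a finitely generated simple group with strong infinite uniform spread.
\end{cor}

\begin{rem}
\label{rem:finite}
For finite simple groups, lower bounds on uniform spread are usually obtained by choosing $\sigma$ with few maximal overgroups and estimating fixed point ratios \cite{BGK,BGH,GK}. Theorem~\ref{thm:formula} needs no such choice of $\sigma$, and its proof uses no information about maximal subgroups.
\end{rem}

Theorem~\ref{thm:formula} concerns the worst set of $k$ elements. Our next result treats each finite set individually. Write $\Supp(\alpha)$ for the open set of points moved by $\alpha$. For a finite set $X$ of nontrivial homeomorphisms, let $\hit(X)$ be the least size of a subset of $\C$ that meets $\Supp(\alpha)$ for every $\alpha\in X$.

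\begin{thm}
\label{thm:criterion}
Let $G\leq\Homeo(\C)$ be a finitely generated simple vigorous group and let $X\subseteq G\setminus\{1\}$ be finite and nonempty. Let $\sigma\in G$ satisfy $\lmax(\sigma)\geq\hit(X)+2$, as is the case if $\sigma$ has infinite order. Then the following are equivalent:
\begin{enumerate}
\item there exists $\beta\in\sigma^G$ such that $\<\alpha,\beta\>=G$ for all $\alpha\in X$
\item $\lmin(\sigma)\geq\hit(X)$.
\end{enumerate}
\end{thm}

The size of $X$ plays no role here, which leads to infinite sets of pairwise generating elements.

\begin{cor}
\label{cor:clique}
Let $G\leq\Homeo(\C)$ be a finitely generated simple vigorous group. Let $\sigma_1,\sigma_2,\dots$ be a sequence of nontrivial elements of $G$, at most one term of which is an involution. Then there exist $\beta_i\in\sigma_i^G$ such that $\<\beta_i,\beta_j\>=G$ whenever $i\neq j$.
\end{cor}

The finite theory extends from simple groups to their cyclic extensions \cite{BGH}, and so do our results. The \emph{full group} $\Gbar$ consists of the homeomorphisms of $\C$ that agree near each point with some element of $G$.

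\begin{thm}
\label{thm:extensions}
Let $G\leq\Homeo(\C)$ be a finitely generated simple vigorous group, let $\sigma\in\Gbar$ be nontrivial and let $\Gamma=\<G,\sigma\>$. Then Theorems~\ref{thm:formula} and~\ref{thm:criterion} hold with $\Gamma$ in place of $G$.
\end{thm}

The proof that $u(G)\geq 1$ in \cite{BDHH} relies on powers of $\sigma$ that have small support. If $\sigma$ has no finite orbit, then no nontrivial power of $\sigma$ fixes a point, so a different method is needed. We first conjugate $\sigma$ so that it plays ping-pong with all the elements $\alpha\in X$ at once. A word in $\alpha$ and this conjugate then compresses almost all of $\C$ into a small clopen set $T_\alpha$. Next we conjugate again, by an involution that closes up two loops at $T_\alpha$, and we arrange for these loops to induce generators of the subgroup supported in $T_\alpha$. Ping-pong now fails, and the main point is to show that the compression survives. The second step is close in spirit to the joining of coset diagrams for alternating groups, as in \cite{Conder}. We also use the marker argument of Krieger \cite{Krieger} and the standard device of cancelling disjointly supported errors in a commutator.

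Section~\ref{s:prelims} collects facts on vigorous groups and proves a generation criterion. Section~\ref{s:construction} gives the construction, and Proposition~\ref{prop:main} is its main result. Section~\ref{s:spread} supplies the matching upper bounds and deduces the results stated above.

Maps act on the right, with $x^y=y^{-1}xy$ and $[x,y]=x^{-1}y^{-1}xy$.

\section{Preliminaries}
\label{s:prelims}

From now on, $G\leq\Homeo(\C)$ is a finitely generated simple vigorous group. We call a clopen set \emph{proper} if it is neither $\emptyset$ nor $\C$, and we write $G_U=\{\gamma\in G\mid\Supp(\gamma)\subseteq U\}$. By vigour, $G$ maps any proper clopen set to a proper subset of any nonempty clopen set.

\subsection{Properties of simple vigorous groups}
\label{ss:properties}

The next two lemmas are taken from \cite{BEH}; see also \cite[Section~2]{BDHH}. The first combines \cite[Theorem~4.18, Lemma~5.2, Proposition~5.4 and Theorem~5.15]{BEH}.

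\begin{lemma}
\label{lem:basic}
The following hold.
\begin{enumerate}
\item If $U$ is a proper clopen set, then $G_U$ is nonabelian, simple and $2$-generated.
\item If $U$ and $W$ are clopen and $U\cap W\neq\emptyset$, then $G_{U\cup W}=\<G_U,G_W\>$.
\item Suppose that $U_0,\dots,U_n$ are clopen, $\gamma_0,\dots,\gamma_n\in G$ and $\C=\bigsqcup_i U_i=\bigsqcup_i U_i\gamma_i$. Then some element of $G$ agrees with $\gamma_i$ on $U_i$ for all $1\leq i\leq n$.
\end{enumerate}
\end{lemma}

Write $[U]$ for the $G$-orbit of a proper clopen set $U$. Suppose that $\gamma_1,\dots,\gamma_n\in G$ and that the sets $U\gamma_i$ are pairwise disjoint. The homeomorphism \emph{enacting} $g\in\Sym(n)$ agrees with $\gamma_i^{-1}\gamma_{ig}$ on each $U\gamma_i$ and fixes all other points. The second lemma combines \cite[Proposition~5.8 and Lemmas~5.9, 5.12 and~5.13]{BEH}.

\begin{lemma}
\label{lem:homology}
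The orbits $[U]$ form an abelian group $\mathfrak{X}$ in which $[U\sqcup W]=[U]+[W]$ whenever $U\sqcup W$ is proper. Moreover, the following hold.
\begin{enumerate}
\item There is an element $[\C]\in\mathfrak{X}$ such that, for $n\geq2$, a list of $n$ elements of $\mathfrak{X}$ is represented by the parts of a clopen partition of $\C$ if and only if its sum is $[\C]$.
\item If $g\in\Sym(n)$ is even or $[U]\in 2\mathfrak{X}$, then the homeomorphism enacting $g$ on $U\gamma_1,\dots,U\gamma_n$ lies in $G$.
\end{enumerate}
\end{lemma}

We use them to extend partially defined maps.

\begin{lemma}
\label{lem:extension}
Let $U$ be a proper clopen set and let $\phi\colon U\to\C$ be an injective map that agrees near each point with an element of $G$. Assume that $U\phi\neq\C$. Then $\phi$ is the restriction of an element of $G$. In particular, $G$ is normal in $\Gbar$.
\end{lemma}

\begin{proof}
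By compactness, $U=U_1\sqcup\dots\sqcup U_n$, where each $U_i$ is a nonempty clopen set on which $\phi$ agrees with some $\gamma_i\in G$. Then $[U]=\sum_i[U_i]=[U\phi]$. By Lemma~\ref{lem:homology}(i), the complements of $U$ and $U\phi$ lie in the same orbit, so Lemma~\ref{lem:basic}(iii) gives the required element.

If $\gamma\in G_U$ and $\eta\in\Gbar$, then $\gamma^\eta$ depends only on $\gamma$ and $\eta|_U$, so $\gamma^\eta\in G$. The subgroups $G_U$ generate $G$ by Lemma~\ref{lem:basic}(ii), so $\eta$ normalises $G$.
\end{proof}

\subsection{Generation criterion}
\label{ss:criterion}

\begin{proposition}
\label{prop:generation}
Let $H\leq\Gbar$. Assume that there are proper clopen sets $D,T$ and elements $\beta,\eta\in H$ such that
\begin{enumerate}
\item $D$, $D\beta$ and $D\beta^2$ are pairwise disjoint and do not cover $\C$
\item $(\C\setminus D)\eta\subseteq T$
\item every element of $G_T$ agrees on $T$ with an element of $H$.
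\end{enumerate}
Then $G\leq H$.
\end{proposition}

\begin{proof}
Let $\gamma\in G_{\C\setminus D}$. By (ii) and Lemma~\ref{lem:extension}, we have $\gamma^\eta\in G_T$, so $\gamma^\eta$ agrees on $T$ with some $\mu\in H$. Then $\eta\mu\eta^{-1}\in H$ agrees with $\gamma$ on $\C\setminus D$. Write $D_i=D\beta^i$ for $i\in\{0,1,2\}$. Conjugating by $\beta^i$, we see that every element of $G_{\C\setminus D_i}$ agrees on $\C\setminus D_i$ with an element of $H$.

For $i\neq j$, let $W_{ij}=\C\setminus(D_i\cup D_j)$ and let $\gamma,\delta\in G_{W_{ij}}$. By the previous paragraph, $H$ contains elements $\gamma\lambda$ and $\delta\mu$ with $\Supp(\lambda)\subseteq D_i$ and $\Supp(\mu)\subseteq D_j$. As $W_{ij}$, $D_i$ and $D_j$ are pairwise disjoint,
\[
[\gamma,\delta]=[\gamma\lambda,\delta\mu]\in H.
\]
The group $G_{W_{ij}}$ is perfect, so $G_{W_{ij}}\leq H$. By (i), the three sets $W_{ij}$ have a common point. Therefore Lemma~\ref{lem:basic}(ii) gives first $G_{\C\setminus D_0}=\<G_{W_{01}},G_{W_{02}}\>\leq H$ and then $G=\<G_{\C\setminus D_0},G_{W_{12}}\>\leq H$.
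\end{proof}

\section{Main construction}
\label{s:construction}

Throughout this section, $X$ is a finite nonempty subset of $\Gbar\setminus\{1\}$, we write $k=\hit(X)$, and $\sigma\in\Gbar$ satisfies
\[
\lmin(\sigma)\geq k\quad\text{and}\quad\lmax(\sigma)\geq k+2.
\]
Subscripts in $\{1,\dots,k\}$ are read modulo $k$.

\subsection{A first conjugate}
\label{ss:first}

We begin with a partition adapted to $\sigma$.

\begin{lemma}
\label{lem:colouring}
There is a partition of $\C$ into nonempty clopen sets $B_1,\dots,B_k,J_1,\dots,J_k$ such that, writing $J=J_1\cup\dots\cup J_k$, the following hold:
\begin{enumerate}
\item every orbit of $\sigma$ meets every $B_i$
\item $J_i\sigma^{-1}\subseteq B_i$, and $J_i\sigma^t\subseteq B_{i+t-1}$ for $1\leq t\leq k+1$
\item either $J\sigma^{k+2}\cap J=\emptyset$ or $\sigma^{k+2}$ fixes $J$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\lmin(\sigma)\geq k$, we can cover $\C$ by clopen sets $U_1,\dots,U_r$ such that $U_s\cap U_s\sigma^t=\emptyset$ for $0<t<k$. Put $F_1=U_1$ and
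\[
F_{s+1}=F_s\cup\Big(U_{s+1}\setminus\bigcup_{|t|<k}F_s\sigma^t\Big).
\]
By induction, $F=F_r$ is a clopen set such that $F,F\sigma,\dots,F\sigma^{k-1}$ are pairwise disjoint, and $F$ meets every orbit. Give $F\sigma^{i-1}$ the colour $i$, for $1\leq i\leq k$, and give all remaining points the colour $1$. Every orbit now contains every colour.

If $\lmax(\sigma)\geq k+3$, then choose a nonempty clopen set $J$ such that the sets $J\sigma^t$ with $-1\leq t\leq k+1$ are pairwise disjoint. Otherwise $\lmax(\sigma)=k+2$, so the points with orbit of length $k+2$ form a nonempty open set. In this case, choose a nonempty clopen set $J$ of such points for which the sets $J\sigma^t$ with $0\leq t\leq k+1$ are pairwise disjoint. In both cases (iii) holds.

Partition $J$ into nonempty clopen sets $J_1,\dots,J_k$. Remove the colours from $J$, and recolour the sets $J_i\sigma^t$ as prescribed in (ii). This is consistent in the second case, since $J_i\sigma^{-1}=J_i\sigma^{k+1}$ receives the colour $i$ from both rules. Let $B_i$ be the set of points of colour $i$. An orbit that meets $J$ contains every colour by (ii), and the colours on the other orbits have not changed. This proves (i).
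\end{proof}

We next choose sets adapted to $X$. Let $\Theta$ be the set of products of at most two elements of $X\cup X^{-1}$, including the identity. Choose points $a_1,\dots,a_k$ such that each element of $X$ moves one of them. Supports are open, so we may perturb these points. For $\theta,\theta'\in\Theta$, the boundary of the closed set on which $\theta$ and $\theta'$ agree is nowhere dense. We may therefore assume that no $a_i$ lies in any of these boundaries, and that the finite sets $a_i\Theta$ are pairwise disjoint. Taking small clopen neighbourhoods $O_i$ of the points $a_i$, we can ensure that the sets $O_i\theta$ with $\theta\in\Theta$ do not cover $\C$ and that, for all $\theta,\theta'\in\Theta$,
\begin{equation}
\label{eq:generic}
O_i\theta\cap O_j\theta'\neq\emptyset\quad\Longrightarrow\quad i=j\ \text{ and }\ \theta|_{O_i}=\theta'|_{O_i}.
\end{equation}

Choose $\gamma_i\in G$ with $B_i\gamma_i\subseteq O_i$, and write
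\[
A_i=B_i\gamma_i,\qquad A=A_1\sqcup\dots\sqcup A_k,\qquad R=\C\setminus A.
\]
By \eqref{eq:generic}, an element $\theta\in X\cup X^{-1}$ either fixes $A_i$ pointwise or maps it into $R$. In the latter case, we say that $\theta$ \emph{moves} $A_i$, and we call $A_i\theta$ a \emph{zone}. Every element of $X$ moves at least one $A_i$. If two zones $A_i\theta$ and $A_j\theta'$ meet, then $i=j$ and $\theta|_{A_i}=\theta'|_{A_i}$. Let $L_i$ be the union of the zones of the form $A_i\theta$, and let $L=L_1\sqcup\dots\sqcup L_k$. Note that $L\subsetneq R$.

\begin{lemma}
\label{lem:rho}
There exists $\rho\in\sigma^G$ with the following properties.
\begin{enumerate}[\rm(R1)]
\item Every orbit of $\rho$ meets every $A_i$.
\item If $z\in R$, then $z\rho^t\in A$ for $t=-1$ and for $1\leq t\leq k+1$. Each of the two sets $\{z\rho,\dots,z\rho^k\}$ and $\{z\rho^2,\dots,z\rho^{k+1}\}$ meets every $A_i$.
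\item If $z\in R$, then either $z\rho^{k+2}\in A$ or $z\rho^{k+2}=z$.
\item $L_i\rho\subseteq A_i$ and $L_i\rho^{-1}\subseteq A_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta_i\in G$ with $L_i\delta_i\subsetneq J_i$. By Lemma~\ref{lem:extension}, some $\delta\in G$ agrees with $\gamma_i^{-1}$ on $A_i$ and with $\delta_i$ on $L_i$, for all $i$. Then $A_i\delta=B_i$, $R\delta=J$ and $L_i\delta\subseteq J_i$. By Lemma~\ref{lem:colouring}, the element $\rho=\delta\sigma\delta^{-1}$ has the stated properties.
\end{proof}

\subsection{Closing up loops}
\label{ss:loops}

Define maps $\pi\colon L\to A$ and $f_+,f_-\colon L\to L$ by setting, for $z$ in the zone $A_i\theta$,
\[
z\pi=z\theta^{-1},\qquad zf_+=z\rho\theta,\qquad zf_-=z\rho^{-1}\theta.
\]
These maps are well defined by \eqref{eq:generic}. By (R4), each of $f_+$ and $f_-$ maps every zone injectively into itself. Their images are disjoint, since $zf_+=z'f_-$ would give $z\rho^2=z'\in R$, contrary to (R2).

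For a word $w=\epsilon_1\dots\epsilon_r$ over $\{+,-\}$ and homeomorphisms $\eta$ and $\alpha$, write
\[
f_w=f_{\epsilon_1}\cdots f_{\epsilon_r}\quad\text{and}\quad w(\eta,\alpha)=\eta^{\epsilon_1}\alpha\cdots\eta^{\epsilon_r}\alpha.
\]
Cancelling letters from the right shows that
\begin{equation}
\label{eq:suffix}
Lf_v\cap Lf_w=\emptyset\ \text{ unless one of $v$ and $w$ is a suffix of the other.}
\end{equation}
For $\alpha\in X$, let $M_\alpha$ be the union of the sets $A_i$ moved by $\alpha$, and let $Z_\alpha=M_\alpha\alpha$. Then $Z_\alpha$ is a nonempty union of zones, and $f_w$ agrees with $w(\rho,\alpha)$ on $Z_\alpha$.

\begin{definition}
\label{def:beta}
Fix $n$ with $2^{n-4}\geq 4|X|$. Choose $4|X|$ distinct words $v_{\alpha,s}$ and $w_{\alpha,s}$, indexed by $\alpha\in X$ and $s\in\{1,2\}$, each of which has length $n$, begins with $-$ and ends with ${-}{+}{-}$. Put
\[
T_\alpha=Z_\alpha f_+^n,\qquad P_{\alpha,s}=T_\alpha f_{v_{\alpha,s}},\qquad Q_{\alpha,s}=T_\alpha f_{w_{\alpha,s}}.
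\]
By \eqref{eq:suffix}, the clopen sets $P_{\alpha,s}$ and $Q_{\alpha,s}$ are pairwise disjoint. Let $P$ be the union of the sets $P_{\alpha,s}$ and let $Q$ be the union of the sets $Q_{\alpha,s}$. We call the points of $P\cup Q$ \emph{special}.

Fix generators $\tau_{\alpha,1},\tau_{\alpha,2}$ of $G_{T_\alpha}$. The sets $P\rho\subseteq A$ and $Q\subseteq R$ are disjoint. Let $\chi$ be the involution with support $P\rho\cup Q$ that interchanges the points
\[
zf_{v_{\alpha,s}}\rho\quad\text{and}\quad z\tau_{\alpha,s}f_{w_{\alpha,s}}
\]
for all $\alpha\in X$, $s\in\{1,2\}$ and $z\in T_\alpha$. Finally, let $\beta=\rho^\chi$.
\end{definition}

For fixed $\alpha$, the four maps $f_{v_{\alpha,s}}\rho$ and $\tau_{\alpha,s}f_{w_{\alpha,s}}$ agree on $T_\alpha$ with elements of $\Gbar$, and hence with elements of $G$ by Lemma~\ref{lem:extension}. The part of $\chi$ indexed by $\alpha$ therefore enacts a double transposition of four translates of $T_\alpha$. By Lemma~\ref{lem:homology}(ii), we have $\chi\in G$, so $\beta\in\sigma^G$.

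The next two lemmas record what we need to know about special points and about $\beta$.

\begin{lemma}
\label{lem:special}
The following hold.
\begin{enumerate}
\item If $u$ is a word of length less than $n$, then $T_\alpha f_u$ contains no special point.
\item If $z$ is special, then $z=z_1f_-$ and $z_1=z_2f_+$ for nonspecial points $z_1,z_2$ in the same zone as $z$, with $z_2\in Lf_-$. In particular, $z\in Lf_-$ and $z\pi\rho=z_1\in Lf_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T_\alpha f_u\subseteq Lf_{u'}$ for a word $u'$ of length $n$ that begins with $+$. The words chosen in Definition~\ref{def:beta} begin with $-$, so (i) follows from \eqref{eq:suffix}. They end with ${-}{+}{-}$, so (ii) follows from (i).
\end{proof}

\begin{lemma}
\label{lem:beta}
The following hold.
\begin{enumerate}
\item If $z\in R\setminus Q$, then $z\beta^t=z\rho^t$ for $t=-1$ and for $2\leq t\leq k+1$. If $z\in R$ is not special, then also $z\beta=z\rho$.
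\item If $z\in T_\alpha$, then $zf_{v_{\alpha,s}}\beta=z\tau_{\alpha,s}f_{w_{\alpha,s}}$. In particular, $P\beta=Q$.
\item For every $p\in\C$ and every $i$, there exists $t\geq 1$ such that $p\beta^t\in A_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in R$, and let $t=-1$ or $1\leq t\leq k+1$. By (R2), the point $z\rho^t$ is not in $Q$. Also by (R2), $z\rho^{t-1}\in R$ only if $t=1$, so $z\rho^t\in P\rho$ only if $t=1$ and $z\in P$. Hence $\chi$ fixes $z\rho^t$ except in this one case. If $z\notin Q$, then $\chi$ fixes $z$, so $z\beta^t=z\rho^t\chi$. This gives (i) and (ii).

Every orbit of $\beta$ is the image under $\chi$ of an orbit $\Omega$ of $\rho$. If $\Omega$ misses $R$, then $\chi$ fixes $\Omega$ pointwise, and (R1) applies. If $\Omega$ contains a point $z\in R$, then $\chi$ fixes $z\rho^2,\dots,z\rho^{k+1}$, and (R2) applies. Thus every orbit of $\beta$ meets $A_i$. By compactness, the sets $A_i\beta^t$ with $|t|\leq c$ cover $\C$ for some $c$. Applying this to the point $p\beta^{c+1}$ gives (iii).
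\end{proof}

\subsection{Generation}
\label{ss:generation}

We can now prove the main result of the section. It shows slightly more than we need: the same element $\beta$ is a partner for a whole coset of $G_{R\setminus L}$ through each element of $X$.

\begin{proposition}
\label{prop:main}
Let $\beta\in\sigma^G$ be as in Definition~\ref{def:beta}. Let $\alpha\in X$, and let $\alpha'\in\Gbar$ agree with $\alpha$ on $A\cup L$. Then $G\leq\<\alpha',\beta\>$.
\end{proposition}

\begin{proof}
Write $H=\<\alpha',\beta\>$ and
\[
M=M_\alpha,\qquad N=A\setminus M,\qquad Z=M\alpha,\qquad E=M\alpha^{-1},\qquad T=T_\alpha.
\]
Both $Z$ and $E$ are unions of zones, and $E\rho^{-1}\subseteq M$ by (R4). The element $\alpha'$ fixes $N$ pointwise and agrees with $\pi$ on $E$, which it maps onto $M$. Taking complements, we get
\begin{equation}
\label{eq:intoR}
\big(M\cup(R\setminus E)\big)\alpha'=R.
\end{equation}
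We verify the hypotheses of Proposition~\ref{prop:generation} in three steps.

\medskip\noindent
\emph{Step 1: every element of $G_T$ agrees on $T$ with an element of $H$.}

If $z\in Z$ is not special and $\epsilon\in\{+,-\}$, then $z\beta^\epsilon\alpha'=z\rho^\epsilon\alpha=zf_\epsilon$ by Lemma~\ref{lem:beta}(i) and (R4). By Lemma~\ref{lem:special}(i) and induction on length, $w(\beta,\alpha')$ agrees with $f_w$ on $T$ for every word $w$ of length at most $n$. Lemma~\ref{lem:beta}(ii) now shows that
\[
v_{\alpha,s}(\beta,\alpha')\cdot\beta\cdot w_{\alpha,s}(\beta,\alpha')^{-1}\in H
\]
agrees with $\tau_{\alpha,s}$ on $T$. These two elements stabilise $T$ setwise, and $\tau_{\alpha,1}$ and $\tau_{\alpha,2}$ generate $G_T$, so Step~1 is complete.

\medskip
Write $\gamma=\beta\alpha'$ and $S=Z\setminus(P\cup Q)$. On the clopen set $S$, the element $\gamma$ agrees with $f_+$. Special points lie in $Lf_-$, so
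\begin{equation}
\label{eq:trap}
S\gamma\subseteq S\quad\text{and}\quad S\gamma^n\subseteq T.
\end{equation}
We say that $p\in\C$ is \emph{absorbed} if $p\gamma^t\in S$ for some $t\geq 0$. By \eqref{eq:trap}, $p$ is absorbed if and only if $p\gamma$ is absorbed.

\medskip\noindent
\emph{Step 2: every point outside $M$ is absorbed.}

We use two observations. First, for $p\in\C$, Lemma~\ref{lem:beta}(iii) gives a least $t\geq 1$ with $p\beta^t\notin N$. As $\alpha'$ fixes $N$ pointwise, for this $t$ we have
\begin{equation}
\label{eq:flow}
p\gamma^t=p\beta^t\alpha'.
\end{equation}
Second, if $m\in M$, then $m\alpha'\in Z$ and $m\alpha'\pi=m$. Hence Lemma~\ref{lem:special}(ii) gives
\begin{equation}
\label{eq:kick}
m\in M\ \text{ and }\ m\rho\notin Lf_+\quad\Longrightarrow\quad m\alpha'\in S.
\end{equation}

\smallskip
(a) \emph{Every nonspecial point $z\in R$ is absorbed.}
By Lemma~\ref{lem:beta}(i) and (R2), the points $z\beta^t=z\rho^t$ with $1\leq t\leq k$ lie in $A$, and at least one lies in $M$. Let $m=z\rho^t$ be the first that does. Then $m\rho\in A$, since $t+1\leq k+1$. By \eqref{eq:flow} and \eqref{eq:kick}, we have $z\gamma^t=m\alpha'\in S$.

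\smallskip
(b) \emph{If $q\in Lf_-\setminus Q$, then $q\beta$ is absorbed. In particular, every point of $Q=P\beta$ is absorbed.}
The points $q\beta^t=q\rho^t$ with $2\leq t\leq k+1$ lie in $A$, and at least one lies in $M$. Let $m=q\rho^t$ be the first that does. By (R2) and (R3), either $m\rho\in A$ or $m\rho=q\in Lf_-$, so $m\rho\notin Lf_+$. By \eqref{eq:flow} and \eqref{eq:kick}, we have $(q\beta)\gamma^{t-1}=m\alpha'\in S$.

\smallskip
(c) \emph{Every point of $P$ is absorbed.}
As $P\gamma=Q\alpha'$, we must show that $z\alpha'$ is absorbed for every $z\in Q$. Let $z_1$ and $z_2$ be as in Lemma~\ref{lem:special}(ii).

First assume that $z\in E$. Then $z_1\in E$ too, since $E$ is a union of zones. As $z_1$ and $z_2$ are not special, Lemma~\ref{lem:beta}(i) gives
\[
z\alpha'=z\pi=z_1\rho^{-1}=z_1\beta^{-1}
\quad\text{and}\quad
(z\alpha')\gamma=z_1\alpha'=z_1\pi=z_2\rho=z_2\beta.
\]
The point $z_2\beta$ is absorbed by (b), so $z\alpha'$ is absorbed.

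Now assume that $z\notin E$. Then $z\alpha'\in R$ by \eqref{eq:intoR}, so by (a) and (b) it suffices to show that $z\alpha'\notin P$. Suppose that $y=z\alpha'=z\alpha$ lies in $P$. Write $z=p\theta$, where $p\in A_i$ and $A_i\theta$ is a zone, and let $A_j\theta'$ be the zone containing $y=p\theta\alpha$. By \eqref{eq:generic}, $i=j$ and $\theta\alpha$ agrees with $\theta'$ on $A_i$. Hence $y\pi=p=z\pi$. Both $y$ and $z$ are special, so Lemma~\ref{lem:special}(ii) shows that $p\rho$ lies in the zone of $y$ and in the zone of $z$. These zones therefore coincide. As $\pi$ is injective on each zone, $y=z$, which contradicts $P\cap Q=\emptyset$.

\smallskip
(d) \emph{Every point $z\in N$ is absorbed.}
By (a), (b) and (c), every point of $R$ is absorbed. Let $y=z\beta^t$, where $t\geq 1$ is least with $z\beta^t\notin N$, and note that $y\beta^{-1}\in N$. By Lemma~\ref{lem:beta},
\[
(E\setminus Q)\beta^{-1}=(E\setminus Q)\rho^{-1}\subseteq M\quad\text{and}\quad Q\beta^{-1}=P\subseteq R,
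\]
so $y\notin E$. Thus $z\gamma^t=y\alpha'\in R$ by \eqref{eq:flow} and \eqref{eq:intoR}, and $z$ is absorbed.

\smallskip
Since $\C\setminus M=R\cup N$, this completes Step~2.

\medskip\noindent
\emph{Step 3: constructing $D$ and $\eta$.}

The set of absorbed points is the increasing union of the open sets $S\gamma^{-t}$ with $t\geq0$. None of these sets is $\C$, so the set $K$ of points that are not absorbed is compact and nonempty. By Step~2, $K\subseteq M$. Also $K\beta\alpha'=K\gamma=K\subseteq M$, so $K\beta\subseteq E\subseteq L$.

We claim that $K$, $K\beta$ and $K\beta^2$ are pairwise disjoint. Since $K\subseteq A$ and $K\beta\subseteq R$, we have $K\cap K\beta=\emptyset$, and hence $K\beta\cap K\beta^2=\emptyset$. Let $z\in K$. Then $z\beta\in R$, and $z\beta\notin Q$ because $z\notin P$. By Lemma~\ref{lem:beta}(i) and (R2), we have $z\beta^3=(z\beta)\rho^2\in A$. Thus $z\beta^3\notin K\beta$, so $z\beta^2\notin K$, which proves the claim.

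These three sets do not cover $\C$. Indeed, a point $r\in R\setminus L$ lies in neither $K$ nor $K\beta$, and it does not lie in $K\beta^2$ because $r\beta^{-1}=r\rho^{-1}\in A$. Therefore $K$ has a clopen neighbourhood $D$ such that $D$, $D\beta$ and $D\beta^2$ are pairwise disjoint and do not cover $\C$. By compactness, $(\C\setminus D)\gamma^t\subseteq S$ for some $t$. By \eqref{eq:trap}, the element $\eta=\gamma^{t+n}\in H$ maps $\C\setminus D$ into $T$.

All the hypotheses of Proposition~\ref{prop:generation} now hold, so $G\leq H$.
\end{proof}

\section{Uniform spread}
\label{s:spread}

\subsection{Upper bounds}
\label{ss:upper}

There are two obstructions to generation. Part (i) of the next result is essentially the argument of \cite[Proposition~4.5]{BDHH}, and part (ii) accounts for the term $\lmax(\sigma)-2$.

\begin{proposition}
\label{prop:upper}
Let $X\subseteq\Gbar\setminus\{1\}$ be finite and nonempty, and let $\beta\in\Gbar$. Assume that $G\leq\<\alpha,\beta\>$ for all $\alpha\in X$. Then the following hold:
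\begin{enumerate}
\item $\lmin(\beta)\geq\hit(X)$
\item if $X$ consists of $k$ involutions with pairwise disjoint supports, then $\lmax(\beta)\geq k+2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\in\C$ and let $B$ be a proper clopen set containing $p$. Choose $\gamma_1,\gamma_2\in G$ that map $B$ to disjoint subsets of $B$. The $2^r$ points $p\gamma_{i_1}\cdots\gamma_{i_r}$ are then distinct for every $r$. In particular, $G$ has no finite orbit. A finite orbit of $\beta$ that missed $\Supp(\alpha)$ would be invariant under $\<\alpha,\beta\>$. Hence every finite orbit of $\beta$ meets the support of every element of $X$, which proves (i).

For (ii), suppose that $\lmax(\beta)\leq k+1$ and fix $\alpha\in X$. Every orbit of $\beta$ meets the other $k-1$ supports, so it contains at most two points moved by $\alpha$. Consider the graph whose vertices are the orbits of $\beta$, in which the orbits of $q$ and $q\alpha$ are joined for each $q\in\Supp(\alpha)$. As $\alpha$ is an involution, every vertex has at most two neighbours. Consequently, $p$ has at most $(k+1)(2r+1)$ images under words of length at most $r$ in $\alpha^{\pm1}$ and $\beta^{\pm1}$. However, $\gamma_1$ and $\gamma_2$ are words of length at most $c$, say, in these elements. Therefore $2^r\leq(k+1)(2cr+1)$ for all $r$, which is absurd.
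\end{proof}

\subsection{Applications}
\label{ss:applications}

\begin{proof}[Proof of Theorems~\ref{thm:formula}, \ref{thm:criterion} and~\ref{thm:extensions}]
Let $\sigma\in\Gbar$ be nontrivial and let $\Gamma=\<G,\sigma\>$, so that $\Gamma=G$ if $\sigma\in G$. If $\beta\in\sigma^G$, then $\<G,\beta\>=\Gamma$. Thus, for $\alpha\in\Gamma$, we have $\<\alpha,\beta\>=\Gamma$ as soon as $G\leq\<\alpha,\beta\>$. Conjugate elements have the same orbit lengths, so the statement of Theorem~\ref{thm:criterion} for $\Gamma$ follows from Propositions~\ref{prop:main} and~\ref{prop:upper}(i).

Now let $k\geq 1$. Assume that $\lmin(\sigma)\geq k$ and $\lmax(\sigma)\geq k+2$. A set $X$ of at most $k$ nontrivial elements has $\hit(X)\leq k$, so $u(\Gamma,\sigma)\geq k$ by the previous paragraph.

Conversely, assume that $u(\Gamma,\sigma)\geq k$. Choose $4k$ pairwise disjoint translates of a proper clopen set. By Lemma~\ref{lem:homology}(ii), double transpositions of these give a set $X\subseteq G$ of $k$ involutions with pairwise disjoint supports. Then $\hit(X)=k$, and Proposition~\ref{prop:upper} gives $\lmin(\sigma)\geq k$ and $\lmax(\sigma)\geq k+2$. The formula follows, since both of its sides are nonnegative.
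\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:questions}]
Part (ii) is immediate from Theorem~\ref{thm:formula}. For (i), we use the elements from the proof of \cite[Proposition~2.8]{BDHH}, which follows \cite{BEH}. Let $t\geq 1$. By Lemma~\ref{lem:homology}(i), there is a partition of $\C$ into $2t+1$ sets in the class $[\C]$ and $t$ sets in the class $-2[\C]$. By Lemma~\ref{lem:homology}(ii), some $\sigma\in G$ enacts a $(2t+1)$-cycle on the former and a $t$-cycle on the latter. Then $\lmin(\sigma)=t$ and $\lmax(\sigma)=2t+1$, so $u(G,\sigma)=t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:embedding}]
Cassaigne, Ollinger and Torres-Avil\'es \cite{COT} constructed a complete reversible Turing machine whose moving-tape action is minimal, and so has no finite orbit. By Belk and Bleak \cite{BelkBleak}, the moving-tape action of any complete reversible Turing machine is topologically conjugate to an element of $2V$. Hence $2V$ contains an element with no finite orbit. Letting it act on two coordinates gives such an element in $nV$, and in every twisted Brin--Thompson group with at least two coordinates. By Belk and Zaremsky \cite{BelkZaremsky}, every finitely generated group quasi-isometrically embeds in a finitely generated group of the latter kind. These groups are simple and vigorous (see \cite[Section~1]{BDHH}), so Corollary~\ref{cor:questions}(ii) applies.
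\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
After reordering, we may assume that $\lmax(\sigma_i)\geq 3$ for all $i\geq 2$. Put $\beta_1=\sigma_1$ and fix a point $p\in\Supp(\beta_1)$. Suppose that $\beta_1,\dots,\beta_r$ have been chosen and that they all move $p$. Supports are open, so they also all move some point $q\neq p$. By vigour, some $\alpha\in G$ moves $q$ and fixes $p$. The set $X=\{\alpha,\beta_1,\dots,\beta_r\}$ has $\hit(X)=1$, so Theorem~\ref{thm:criterion} gives $\beta_{r+1}\in\sigma_{r+1}^G$ that generates $G$ with each element of $X$. Since $\<\alpha,\beta_{r+1}\>=G$ and $\alpha$ fixes $p$, the element $\beta_{r+1}$ moves $p$. The induction therefore continues.
\end{proof}

The following example illustrates Theorem~\ref{thm:extensions}.

\begin{example}
\label{ex:odometer}
Let $\sigma$ be the binary odometer and let $\Gamma=\<V,\sigma\>$ be the associated R\"over--Nekrashevych group. By \cite[Example~4.8]{BDHH}, the derived subgroup $G$ of $\Gamma$ is a finitely generated simple vigorous group that contains $V$. It also contains an element acting as the odometer on one half of $\C$ and as its inverse on the other, and it follows that $\sigma\in\Gbar$. As $\sigma$ has no finite orbit, $u(\Gamma,\sigma)=\infty$. Thus any finitely many nontrivial elements of $\Gamma$ have a common partner conjugate to the odometer.
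\end{example}

Theorem~\ref{thm:criterion} does not decide whether an individual set $X$ has a partner in $\sigma^G$ when $\hit(X)\leq\lmin(\sigma)$ and $\lmax(\sigma)\leq\hit(X)+1$. Our proof also makes essential use of the fact that $\<\sigma\>$ is cyclic. We close with the natural question about other subgroups.

\begin{question}
Let $B$ be a subgroup of $G$ whose orbits all have length at least $k\geq 1$, with some orbit of length at least $k+2$. Given nontrivial $\alpha_1,\dots,\alpha_k\in G$, must there exist $\gamma\in G$ such that $\<\alpha_i,B^\gamma\>=G$ for all $i$?
\end{question}

\end{document}
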